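\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\HC}{\mathbb{H}^2_{\mathbf C}}
\newcommand{\HQ}[1]{\mathbb{H}^{#1}_{\mathbf H}}
\newcommand{\Ca}{\mathbb{A}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title*{A New Upper Bound for the Simplicial Volume of Complex Hyperbolic Surfaces and the Failure of Tightness for Quaternionic Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simplicial Volume of Complex Hyperbolic Surfaces}
\institute{}
\maketitle

\abstract{We construct a cycle made of four ideal simplices in the complex hyperbolic plane and use it to show that every closed complex hyperbolic surface $M$ has simplicial volume $\|M\|<23.5\,\chi(M)$. In particular the best known upper bound $24\,\chi(M)$, due to Pieters, is not the true value. We also show that, in contrast with the complex case, the inclusion of a quaternionic line in quaternionic hyperbolic space does not preserve the Gromov norm of the quaternionic K\"ahler class.}

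\section{Introduction}
\label{sec:intro}

The simplicial volume $\|M\|$ of a closed oriented manifold is the $\ell^1$-seminorm of its real fundamental class. Gromov \cite{Gromov} and Thurston \cite{Thurston} proved that for locally symmetric spaces it is proportional to the Riemannian volume. For real hyperbolic $n$-manifolds they found the constant: $\|M\|=\Vol(M)/v_n$, where by \cite{HM} $v_n$ is the volume of a regular ideal simplex. Thirty years later Bucher \cite{Bucher_prod} showed that $\|M\|=6\chi(M)$ for manifolds covered by a product of two hyperbolic planes.

This leaves one symmetric space of non-compact type in dimension four, the complex hyperbolic plane $\HC$. For its closed quotients, which we call closed complex hyperbolic surfaces, the proportionality constant is unknown. Pieters \cite{Pieters} obtained the estimates
\begin{equation}\label{eq:pieters}
\tfrac{16}{3}\,\chi(M)\leq\|M\|\leq 24\,\chi(M)\,.
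\end{equation}
The upper bound comes from a highly symmetric configuration of points at infinity. In the two known cases such a configuration gives the exact value, so it is natural to ask whether $\|M\|=24\chi(M)$.

The purpose of this paper is to answer this question in the negative. We do not determine the exact value of $\|M\|$, and that problem remains open.

\medskip

We normalize the holomorphic sectional curvature of $\HC$ to be $-1$, and we write $\|\omega\|$ for the Gromov norm of its volume class $\omega\in H^4_c(\mathrm{PU}(1,2),\mathbf R)$. Set
\begin{equation}\label{eq:mu}
\mu:=\arccos\frac{\sin(5\pi/24)}{\cos(\pi/24)}=0.9096\ldots
\end{equation}

\begin{theorem}\label{thm:main}
The volume class of $\HC$ satisfies $\|\omega\|\geq\frac{20\pi\mu}{51}$. Consequently, for every closed complex hyperbolic surface $M$,
$$
\|M\|\leq\frac{34\pi}{5\mu}\,\chi(M)<23.5\,\chi(M)\,.
$$
\end{theorem}

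Lower bounds for $\|\omega\|$ also bear on quaternionic hyperbolic geometry. By a theorem of Domic and Toledo \cite{DT}, the K\"ahler class of complex hyperbolic space has the same norm as its restriction to a complex line. In the terminology of \cite{BIW}, the inclusion of the line is {\em tight}, and this fact underlies Toledo's rigidity theorem for surface groups \cite{Toledo}.

Consider now quaternionic hyperbolic space $\HQ n$, with sectional curvature in $[-1,-\frac14]$. It carries an invariant $4$-form that restricts to the volume form on each quaternionic line, and we let $\Omega_n\in H^4_c(\mathrm{Sp}(1,n),\mathbf R)$ be its class. A quaternionic line is a real hyperbolic $4$-space, so $\|\Omega_1\|=v_4$. Tightness would mean that $\|\Omega_n\|=v_4$, and would give the Milnor--Wood inequality
\begin{equation}\label{eq:MW}
|\langle\rho^*\Omega_n,[M]\rangle|\leq v_4\|M\|
\end{equation}
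for all closed oriented $4$-manifolds $M$ and all $\rho:\pi_1(M)\to\mathrm{Sp}(1,n)$.

\begin{corollary}\label{cor:quat}
Let $n\geq2$. Then $\|\Omega_n\|>1.38\,v_4$, so that the inclusion $\HQ1\subset\HQ n$ is not tight. Moreover \eqref{eq:MW} fails for the inclusion of every torsion free cocompact lattice of $\mathrm{SU}(1,2)$ in $\mathrm{Sp}(1,n)$.
\end{corollary}

This contradicts the tightness statement of the preprint \cite{Pieters_quat}. The failure of tightness, with a smaller constant, can also be deduced in the same way from the upper bound in \eqref{eq:pieters}.

\medskip

As in \cite{Pieters}, we estimate $\|\omega\|$ by evaluating the square of the Cartan invariant on a combination of ideal simplices whose faces cancel up to isometry. The basic mechanism is that a tuple with a sign-reversing symmetry is invisible to the relevant cochains. It was used in \cite{Bucher_prod, BucherMonod} and, for real hyperbolic space, in \cite[\S 2]{BBI}.

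Our contribution is twofold. First, we find a family of simplices with two angular parameters, in which exchanging the parameters reverses two of the five faces, while two others have a sign-reversing symmetry. The fifth face can be closed up cheaply when the relevant angle is $\frac\pi4$ or $\frac\pi6$. Either angle used alone leads to the constant $24$, but using the two together does strictly better (see Remark~\ref{rem:24}).

Second, the simplicial volume is governed by the norm of $\omega$ in {\em ordinary} continuous cohomology, whose definition involves unbounded primitives. These need not extend to ideal simplices. We show that an ideal cycle nevertheless gives a bound, provided its vertices can be decorated with horoballs that match along the faces.

In \S~\ref{sec:class} we describe the volume class, in \S~\ref{sec:cycles} we prove the criterion just mentioned, and in \S~\ref{sec:proof} we construct the cycle. Corollary~\ref{cor:quat} is proved in \S~\ref{sec:quat}.

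\section{The Volume Class of the Complex Hyperbolic Plane}
\label{sec:class}

Endow $\mathbf C^3$ with the Hermitian form
$$
\langle u,w\rangle=u_0\overline{w_0}-u_1\overline{w_1}-u_2\overline{w_2}\,.
$$
Then $\HC$ is the set of positive lines, $\partial\HC$ is the set of null lines, and the distance is given by
\begin{equation}\label{eq:dist}
\cosh^2\frac{d([u],[w])}2=\frac{|\langle u,w\rangle|^2}{\langle u,u\rangle\langle w,w\rangle}\,.
\end{equation}
The full isometry group $G$ is generated by $G^\circ=\mathrm{PU}(1,2)$ and complex conjugation. All its elements preserve the orientation.

Every point $p$ of $\HC\cup\partial\HC$ has a unique lift $\hat p\in\mathbf C^3$ with first coordinate $1$. Unless $p$ and $q$ are the same boundary point, $\langle\hat p,\hat q\rangle$ has positive real part, and we set
$$
\theta(p,q):=\arg\langle\hat p,\hat q\rangle\in\left(-\tfrac\pi2,\tfrac\pi2\right).
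$$
The {\em Cartan invariant} is
$$
\Ca(p,q,r):=\theta(p,q)+\theta(q,r)+\theta(r,p)\,.
$$
It is a bounded alternating cocycle, continuous wherever it is defined. It is $G^\circ$-invariant and changes sign under complex conjugation. Up to a global sign, $2\Ca(p,q,r)$ is the integral of the K\"ahler form $\kappa$ over a geodesic triangle with vertices $p,q,r$; see \cite{DT} and \cite[\S 7.1]{Goldman}.

Given five points $p_0,\dots,p_4$, write $\Ca_{ij}=\Ca(p_0,p_i,p_j)$ and define
\begin{equation}\label{eq:Phi}
\Phi(p_0,\dots,p_4):=\Ca_{12}\Ca_{34}-\Ca_{13}\Ca_{24}+\Ca_{14}\Ca_{23}\,.
\end{equation}
This function is bounded and invariant under all of $G$.

The continuous cohomology of $G^\circ$ and its Gromov norm are computed by the complex of continuous $G^\circ$-invariant functions on the powers of $\HC$, with the homogeneous coboundary $\delta$ and the supremum norm (\cite[Ch.~III, Prop.~2.3]{Guichardet}, \cite[Cor.~7.4.10]{Monod}). The van Est isomorphism associates to an invariant form the cocycle obtained by integrating it over geodesic simplices, and it is multiplicative in cohomology.

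\begin{lemma}\label{lem:class}
The function $\Phi$ is an alternating cocycle and $\frac23\Phi$ represents $\omega$. Moreover
\begin{equation}\label{eq:norm}
\|\omega\|=\inf_\beta\left\|\tfrac23\Phi+\delta\beta\right\|_\infty\,,
\end{equation}
where $\beta$ runs over the continuous, alternating, $G$-invariant functions on $(\HC)^4$, bounded or not.
\end{lemma}

\begin{proof}
Consider the skew-symmetric form on $\mathbf R^5$ with matrix $(\theta(p_i,p_j))$. In the basis $e_i-e_0$, its restriction to the hyperplane $\sum t_i=0$ has matrix $(\Ca_{ij})$, whose Pfaffian is $\Phi$. A permutation of the coordinates acts on this hyperplane with determinant equal to its sign, so $\Phi$ is alternating.

Each of the three signed terms in \eqref{eq:Phi} has the same alternation as $\Ca\cup\Ca$. Hence $\Phi=3\operatorname{Alt}(\Ca\cup\Ca)$. The volume form is $\frac12\kappa\wedge\kappa$, so $\omega$ is represented by $2\operatorname{Alt}(\Ca\cup\Ca)=\frac23\Phi$.

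Finally, alternating a cochain and averaging it over $G/G^\circ$ are operations that commute with $\delta$, fix $\Phi$ and do not increase norms. This gives \eqref{eq:norm}.
\qed
\end{proof}

For a closed complex hyperbolic surface $M$ we have $\|M\|=\Vol(M)/\|\omega\|$ by \cite[Theorem~2]{Bucher_prop}, and $\Vol(M)=\frac{8\pi^2}{3}\chi(M)$ by the Gauss--Bonnet formula. Thus
\begin{equation}\label{eq:prop}
\|M\|=\frac{8\pi^2}{3\|\omega\|}\,\chi(M)\,.
\end{equation}

\section{Decorated Cycles}
\label{sec:cycles}

\subsection{Notation and Definitions}

A {\em decorated point} is a non-zero null vector $X\in\mathbf C^3$, taken up to multiplication by complex numbers of modulus one. It amounts to a horoball centered at $[X]$. The group $G$ acts on decorated points and preserves the numbers $|\langle X,Y\rangle|$.

A {\em decorated $q$-simplex} is a $(q+1)$-tuple of decorated points with distinct centers, and a {\em decorated $q$-chain} is a finite real linear combination of these. Such chains have the usual boundary $\partial$ and $\ell^1$-norm. We evaluate $\theta$, $\Ca$ and $\Phi$ on the centers.

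We write $z\equiv z'$ if $z-z'$ is a finite linear combination of chains of the form
$$
g\sigma-\sigma\qquad\text{and}\qquad\sigma^s-\operatorname{sign}(s)\,\sigma\,,
$$
where $g\in G$ and $\sigma^s$ is obtained from the decorated simplex $\sigma$ by a permutation $s$ of its vertices. In particular, if an element of $G$ exchanges two vertices of $\sigma$ and fixes the others, then $\sigma\equiv0$. A {\em decorated cycle} is a decorated chain $z$ with $\partial z\equiv0$.

We will recognize equivalent faces by means of the following standard fact.

\begin{lemma}\label{lem:gram}
Let $(X_0,\dots,X_3)$ and $(X'_0,\dots,X'_3)$ be decorated $3$-simplices, each spanning $\mathbf C^3$. Assume that $|\langle X_i,X_j\rangle|=|\langle X'_i,X'_j\rangle|$ for all $i,j$, and that
$$
\Ca(X_0,X_i,X_j)=-\Ca(X'_0,X'_i,X'_j)\qquad\text{for }1\leq i<j\leq3\,.
$$
Then there is $g\in G$ with $gX_i=X'_i$ for all $i$.
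\end{lemma}

\begin{proof}
After applying complex conjugation to the first simplex, we may assume that the Cartan invariants are equal rather than opposite. Choose representatives such that $\langle X_0,X_i\rangle$ and $\langle X'_0,X'_i\rangle$ are positive for $i\geq1$. Then for $1\leq i<j$ the argument of $\langle X_i,X_j\rangle$ is $\Ca(X_0,X_i,X_j)$ modulo $2\pi$, and likewise for the second simplex. So the two Gram matrices coincide.

The linear relations in a spanning family are given by the kernel of its Gram matrix. Hence $X_i\mapsto X'_i$ extends to a linear map, which preserves the Hermitian form.
\qed
\end{proof}

\subsection{Primitives of Polynomial Growth}

The cochains $\beta$ in \eqref{eq:norm} may be unbounded, but their growth can be controlled. Statements of this kind go back to Connes and Moscovici \cite{CM}. We give a direct proof, using the subdivision operator from the usual proof of excision \cite[Prop.~2.21]{Hatcher}.

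\begin{lemma}\label{lem:poly}
Let $\beta$ be a continuous, alternating, $G$-invariant function on $(\HC)^4$ such that $\delta\beta$ is bounded. Then there are an alternating, $G$-invariant Borel function $\beta'$ on $(\HC)^4$ and constants $C,N$ such that
$$
\delta\beta'=\delta\beta\qquad\text{and}\qquad|\beta'(\sigma)|\leq C(1+\diam\sigma)^N\quad\text{for all }\sigma\,.
$$
\end{lemma}

\begin{proof}
In this proof a simplex is a tuple of points of $\HC$. For $\sigma=(p_0,\dots,p_q)$ with $q\leq3$, let $b_\sigma$ be its barycenter, that is, the minimum point of $\sum d(\cdot,p_i)^2$. It lies in the closed convex hull of $\sigma$. By Jensen's inequality for the convex functions $d(\cdot,p_j)$, it is within $\frac34\diam\sigma$ of every vertex, and hence of every point of the convex hull.

Let $p*$ be the operation of adding $p$ as a first vertex. Define $S=\mathrm{Id}$ and $T=0$ in degree zero, and inductively
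$$
S\sigma=b_\sigma*S\partial\sigma\,,\qquad T\sigma=b_\sigma*(\sigma-T\partial\sigma)\,.
$$
Then $S$ is a chain map and $\partial T+T\partial=\mathrm{Id}-S$. Both operators are $G$-equivariant and bounded for the $\ell^1$-norm. The simplices of $S\sigma$ have diameter at most $\frac34\diam\sigma$, and those of $T\sigma$ have diameter at most $\diam\sigma$.

Put $D_m=\sum_{i<m}TS^i$, so that $\partial D_m+D_m\partial=\mathrm{Id}-S^m$. Let $m(\sigma)$ be the least integer $m\geq0$ with $(\frac34)^m\diam\sigma\leq1$, and set
$$
D\sigma:=D_{m(\sigma)}\sigma\,,\qquad R:=\mathrm{Id}-\partial D-D\partial\,.
$$
Then
$$
R\sigma=S^{m(\sigma)}\sigma+(D_{m(\sigma)}-D)\partial\sigma\,.
$$
A face $\tau$ of $\sigma$ has $m(\tau)\leq m(\sigma)$, and contributes to the last term only chains $\pm TS^i\tau$ with $i\geq m(\tau)$. Therefore all simplices of $R\sigma$ have diameter at most $1$. The $\ell^1$-norms of $R\sigma$ and $D\sigma$ grow at most exponentially in $m(\sigma)$, hence at most polynomially in $\diam\sigma$.

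Consider now the $G$-invariant Borel cochain
$$
\beta-\delta(\beta\circ D)=\beta\circ R+(\delta\beta)\circ D\,.
$$
The left hand side shows that its coboundary is $\delta\beta$. Being continuous and invariant, $\beta$ is bounded on simplices of diameter at most $1$, so the right hand side shows that it has polynomial growth. We take for $\beta'$ its alternation.
\qed
\end{proof}

\subsection{Decorated Cycles and the Gromov Norm}

\begin{proposition}\label{prop:cycle}
Every decorated $4$-cycle $z$ satisfies
$$
\tfrac23\,|\Phi(z)|\leq\|\omega\|\cdot\|z\|_1\,.
$$
\end{proposition}

\begin{proof}
We replace each vertex by an interior point lying deep in its horoball, and show that the resulting error tends to zero.

Given a decorated point $X$, choose the representative whose first coordinate $x_0$ is positive, and put $o_X=(1/x_0,0,0)$. Then $\langle o_X,X\rangle=1$. For $t\geq2$ define
$$
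X(t):=[o_X+tX]\in\HC\,.
$$
As $t\to\infty$ this point converges to $[X]$, and by \eqref{eq:dist} it stays at distance $O(\log t)$ from $[1,0,0]$.

If $g\in G$, then $g^{-1}\big((gX)(t)\big)=[o'+tX]$ for some positive vector $o'$, independent of $t$, with $\langle o',X\rangle=1$. We have
$$
\frac{|\langle o_X+tX,o'+tX\rangle|^2}{\langle o_X+tX,o_X+tX\rangle\langle o'+tX,o'+tX\rangle}
=\frac{|2t+\langle o_X,o'\rangle|^2}{(2t+\langle o_X,o_X\rangle)(2t+\langle o',o'\rangle)}=1+O(t^{-1})\,.
$$
By \eqref{eq:dist} it follows that, for fixed $g$ and $X$,
\begin{equation}\label{eq:close}
d\big((gX)(t),\,g(X(t))\big)=O(t^{-1/2})\,.
\end{equation}
Applying the construction to every vertex, we obtain from $z$ a chain $z(t)$ of tuples in $\HC$.

Let $\beta$ be as in \eqref{eq:norm}, and suppose that $f:=\frac23\Phi+\delta\beta$ is bounded. Then $\delta\beta$ is bounded, and we let $\beta'$ be given by Lemma~\ref{lem:poly}. For a locally bounded Borel cochain $h$, let $\overline h$ be obtained by averaging $h$ over the unit ball around each of its variables. This operation commutes with $\delta$, and preserves invariance and alternation. Hence
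\begin{equation}\label{eq:three}
\overline f(z(t))=\tfrac23\overline\Phi(z(t))+\overline{\beta'}(\partial z(t))\,.
\end{equation}

The left hand side is at most $\|f\|_\infty\|z\|_1$ in absolute value. The unit ball around $X(t)$ shrinks to $[X]$ in $\HC\cup\partial\HC$, and $\Phi$ is continuous at tuples of distinct boundary points. Thus $\overline\Phi(z(t))\to\Phi(z)$.

It remains to treat the last term. Two unit balls whose centers are at distance $\eta\leq1$ have symmetric difference of volume $O(\eta)$. Combining this with \eqref{eq:close} and with the invariance and polynomial growth of $\beta'$, we find that for every decorated $3$-simplex $\sigma$ and every $g\in G$,
$$
\overline{\beta'}\big((g\sigma)(t)\big)-\overline{\beta'}\big(\sigma(t)\big)=O\big(t^{-1/2}(\log t)^N\big)\,.
$$
Since $\overline{\beta'}$ is alternating and $\partial z\equiv0$, we conclude that $\overline{\beta'}(\partial z(t))\to0$.

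Passing to the limit in \eqref{eq:three} gives $\frac23|\Phi(z)|\leq\|f\|_\infty\|z\|_1$. The proposition follows by taking the infimum over $\beta$.
\qed
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We proceed in three steps. In the first we construct two simplices $P_2,P_3$ such that all but two of their ten faces cancel. In the second we close up these two faces by means of simplices $Q_2,Q_3$. In the third we evaluate $\Phi$ on the resulting cycle.

Throughout, $k\in\{2,3\}$ and $l$ denotes the other element of $\{2,3\}$. We put
$$
\alpha_k:=\frac{\pi}{2k}\,,\qquad\lambda:=\frac{\alpha_2+\alpha_3}{2}=\frac{5\pi}{24}\,.
$$
As $|\alpha_k-\lambda|=\frac\pi{24}$, the definition \eqref{eq:mu} says that for both values of $k$
\begin{equation}\label{eq:cosmu}
\cos\mu\,\cos(\alpha_k-\lambda)=\sin\lambda\,.
\end{equation}

\subsection*{Step 1: A Pair of Simplices with Matching Faces}

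Consider the null vectors
$$
x_k^\pm=(1,\ \sin\alpha_k\pm i\cos\alpha_k,\ 0)\,,\quad
y^\pm=(1,\ 0,\ \sin\mu\pm i\cos\mu)\,,\quad
v=(1,\ \cos\mu,\ \sin\mu)\,.
$$
Each of $x_k^\pm$ has product $1$ with each of $y^\pm$, and
$$
\langle x_k^-,x_k^+\rangle=2\cos\alpha_k\,e^{i\alpha_k}\,,\qquad
\langle y^-,y^+\rangle=2\cos\mu\,e^{i\mu}\,,\qquad
\langle v,y^\pm\rangle=\cos\mu\,e^{\pm i\mu}\,.
$$
Furthermore \eqref{eq:cosmu} gives
$$
\langle v,x_k^\pm\rangle=1-\cos\mu\sin\alpha_k\pm i\cos\mu\cos\alpha_k=r_ke^{\pm i\lambda}\,,
\qquad r_k:=\frac{\cos\alpha_k}{\cos(\alpha_k-\lambda)}\,.
$$
Define $\xi_k>0$ by $\xi_k^2=\cos\mu/r_k=\sin\lambda/\cos\alpha_k$, and set
$$
X_k^\pm:=\xi_kx_k^\pm\,,\qquad Y_k^\pm:=\xi_k^{-1}y^\pm\,,\qquad V_k:=(\xi_kr_k)^{-1}v\,.
$$
For all signs $\varepsilon,\eta$ we then have
\begin{equation}\label{eq:gram}
\begin{gathered}
\langle X_k^\varepsilon,Y_k^\eta\rangle=1\,,\qquad
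\langle V_k,X_k^\varepsilon\rangle=e^{i\varepsilon\lambda}\,,\qquad
\langle V_k,Y_k^\eta\rangle=e^{i\eta\mu}\,,\\
\langle X_k^-,X_k^+\rangle=2\sin\lambda\,e^{i\alpha_k}\,,\qquad
\langle Y_k^-,Y_k^+\rangle=2r_ke^{i\mu}\,.
\end{gathered}
\end{equation}
All these vectors have positive first coordinate, so the values of $\theta$ can be read off from \eqref{eq:gram}. Since $\alpha_k-2\lambda=-\alpha_l$, we obtain
\begin{gather}
\Ca(V_k,X_k^-,X_k^+)=-\alpha_l\,,\qquad\Ca(Y_k^\eta,X_k^-,X_k^+)=\alpha_k\,,\label{eq:A1}\\
\Ca(V_k,Y_k^-,Y_k^+)=-\mu\,,\qquad\Ca(X_k^\varepsilon,Y_k^-,Y_k^+)=\mu\,,\label{eq:A2}\\
\Ca(V_k,X_k^\varepsilon,Y_k^\eta)=\varepsilon\lambda-\eta\mu\,.\label{eq:A3}
\end{gather}
Define the decorated simplices
$$
P_k:=(V_k,X_k^-,X_k^+,Y_k^-,Y_k^+)\qquad\text{and}\qquad F_k:=(X_k^-,X_k^+,Y_k^-,Y_k^+)\,.
$$

\begin{lemma}\label{lem:P}
We have $\partial(P_2+P_3)\equiv F_2+F_3$.
\end{lemma}

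\begin{proof}
Any three of the four vectors $X_k^\pm,Y_k^\pm$ are linearly independent, so every face of $P_k$ spans $\mathbf C^3$. The face omitting $V_k$ is $F_k$. We treat the others in two groups.

Consider first a face $(V_k,X_k^\varepsilon,Y_k^-,Y_k^+)$, and compare it with $(X_k^\varepsilon,V_k,Y_k^-,Y_k^+)$. By \eqref{eq:gram}, corresponding products have the same modulus. The two Cartan invariants involving the first two vertices are opposite because $\Ca$ is alternating, and the third is opposite by \eqref{eq:A2}. By Lemma~\ref{lem:gram}, an element of $G$ exchanges $V_k$ and $X_k^\varepsilon$ and fixes $Y_k^\pm$. Thus this face is $\equiv0$.

Consider next a face $(V_2,X_2^-,X_2^+,Y_2^\eta)$ of $P_2$, and compare it with $(Y_3^\eta,X_3^-,X_3^+,V_3)$. In both, the product of the two middle vertices has modulus $2\sin\lambda$, and all other products of distinct vertices have modulus $1$. By \eqref{eq:A1} and \eqref{eq:A3},
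\begin{align*}
\Ca(V_2,X_2^-,X_2^+)&=-\alpha_3=-\Ca(Y_3^\eta,X_3^-,X_3^+)\,,\\
\Ca(V_2,X_2^\varepsilon,Y_2^\eta)&=\varepsilon\lambda-\eta\mu=-\Ca(Y_3^\eta,X_3^\varepsilon,V_3)\,.
\end{align*}
Lemma~\ref{lem:gram} now gives
$$
(V_2,X_2^-,X_2^+,Y_2^\eta)\equiv(Y_3^\eta,X_3^-,X_3^+,V_3)\equiv-(V_3,X_3^-,X_3^+,Y_3^\eta)\,.
$$
The first and the last simplex occur with the same sign in $\partial P_2$ and $\partial P_3$ respectively, so they cancel in the sum.
\qed
\end{proof}

\subsection*{Step 2: Closing Up the Remaining Faces}

Let $\rho_k\in G^\circ$ be given by the matrix $\operatorname{diag}(1,-e^{-2i\alpha_k},1)$. It sends $X_k^-$ to $X_k^+$ and fixes $Y_k^\pm$. Its middle entry is $i$ for $k=2$ and $e^{2\pi i/3}$ for $k=3$, so $\rho_2$ has order four and $\rho_3$ has order three. Define
$$
Q_k:=(X_k^-,\ \rho_kX_k^-,\ \rho_k^2X_k^-,\ Y_k^-,\ Y_k^+)\,.
$$

\begin{lemma}\label{lem:Q}
We have $\partial Q_k\equiv kF_k$.
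\end{lemma}

\begin{proof}
A rotation of the last coordinate sends $Y_k^-$ to $Y_k^+$ and fixes the first three vertices. So the last two faces of $Q_k$, which have opposite signs, cancel. The first and third faces are $\rho_kF_k$ and $F_k$. Hence
$$
\partial Q_k\equiv2F_k+(\rho_k^2X_k^-,X_k^-,Y_k^-,Y_k^+)\,.
$$
For $k=3$ the last term equals $\rho_3^2F_3\equiv F_3$. For $k=2$ the involution $\rho_2^2$ exchanges its first two vertices and fixes the others, so it is $\equiv0$.
\qed
\end{proof}

By Lemmas~\ref{lem:P} and~\ref{lem:Q}, the chain
$$
z:=\tfrac12Q_2+\tfrac13Q_3-P_2-P_3
$$
is a decorated cycle, and $\|z\|_1=\frac{17}6$.

\subsection*{Step 3: Evaluation of the Volume Cocycle}

From \eqref{eq:Phi} and \eqref{eq:A1}--\eqref{eq:A3} we get
$$
\Phi(P_k)=(-\alpha_l)(-\mu)-(\mu-\lambda)(\lambda-\mu)+(-\lambda-\mu)(\lambda+\mu)=\mu(\alpha_l-4\lambda)\,.
$$
Therefore $\Phi(P_2+P_3)=-6\lambda\mu$.

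Let $a,b,c$ be the first three vertices of $Q_k$. By an even permutation, $\Phi(Q_k)=\Phi(Y_k^-,Y_k^+,a,b,c)$. For distinct $p,q\in\{a,b,c\}$ we have $\Ca(Y_k^-,Y_k^+,p)=\mu$ and $\Ca(Y_k^-,p,q)=\theta(p,q)$. Thus
$$
\Phi(Q_k)=\mu\big(\theta(b,c)+\theta(c,a)+\theta(a,b)\big)\,.
$$
Now $\theta(a,b)=\theta(b,c)=\alpha_k$, while $\theta(c,a)$ equals $0$ for $k=2$ and $\alpha_3$ for $k=3$. So $\Phi(Q_k)=k\alpha_k\mu$ in both cases, and altogether
$$
\Phi(z)=(\alpha_2+\alpha_3)\mu+6\lambda\mu=8\lambda\mu=\frac{5\pi\mu}{3}\,.
$$
Proposition~\ref{prop:cycle} yields
$$
\|\omega\|\geq\frac23\cdot\frac{5\pi\mu}3\cdot\frac6{17}=\frac{20\pi\mu}{51}\,,
$$
and \eqref{eq:prop} turns this into $\|M\|\leq\frac{34\pi}{5\mu}\chi(M)$.

Finally, $\cos\mu=0.6140\ldots$ is smaller than $\cos52.1^\circ=0.6142\ldots$, so that
$$
\frac{34\pi}{5\mu}<\frac{34\cdot180}{5\cdot52.1}<23.5\,.
$$
This completes the proof of Theorem~\ref{thm:main}.\qed

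\begin{remark}\label{rem:24}
The construction can also be carried out with a single angle $\alpha_k$, taking $\lambda=\alpha_k$ and hence $\mu=\frac\pi2-\alpha_k$. Then $\frac1kQ_k-P_k$ is a decorated cycle, and it gives
$$
\|\omega\|\geq\frac23\cdot\frac{4\alpha_k(\frac\pi2-\alpha_k)}{1+\frac1k}=\frac{2\pi^2}{3}\cdot\frac{k-1}{k(k+1)}\,.
$$
For both $k=2$ and $k=3$ this equals $\frac{\pi^2}9$, which is the bound of Pieters in \eqref{eq:pieters}. As a function of a real variable $k$, the right hand side is strictly larger between $2$ and $3$. The cycle $z$ plays the role of such an intermediate value.
\end{remark}

\section{The Quaternionic K\"ahler Class}
\label{sec:quat}

We now prove Corollary~\ref{cor:quat}. Let $I,J,K$ be a standard basis of the quaternionic structure at a point of $\HQ n$, and let $\kappa_I,\kappa_J,\kappa_K$ be the associated $2$-forms. On a quaternionic line each of them has square equal to twice the volume form. Hence $\Omega_n$ is the class of the invariant form
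$$
\tfrac16\left(\kappa_I\wedge\kappa_I+\kappa_J\wedge\kappa_J+\kappa_K\wedge\kappa_K\right).
$$

For $n\geq2$, the inclusion $\mathrm{SU}(1,2)<\mathrm{Sp}(1,n)$ gives a totally geodesic embedding $\HC\subset\HQ n$, which is isometric with our normalizations. We may choose the basis so that $I$ induces the complex structure of $\HC$. Then $J$ and $K$ send its tangent space into the orthogonal complement. So $\kappa_I$ restricts to $\kappa$, while $\kappa_J$ and $\kappa_K$ restrict to zero, and the above form restricts to one third of the volume form.

Geodesic simplices of $\HC$ are geodesic in $\HQ n$, so $\Omega_n$ restricts to $\frac13\omega$. Restricting a cochain does not increase its norm, and Theorem~\ref{thm:main} gives
$$
\|\Omega_n\|\geq\tfrac13\|\omega\|\geq\frac{20\pi\mu}{153}=0.3735\ldots
$$
On the other hand, by \cite{HM},
$$
v_4=\frac{10\pi}3\arcsin\frac13-\frac{\pi^2}3=0.2688\ldots
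$$
Hence $\|\Omega_n\|\geq\frac13\|\omega\|>1.38\,v_4$.

Lastly, let $\Gamma<\mathrm{SU}(1,2)$ be a torsion free cocompact lattice, let $M=\Gamma\backslash\HC$ and let $\rho:\Gamma\to\mathrm{Sp}(1,n)$ be the inclusion. Then
$$
\langle\rho^*\Omega_n,[M]\rangle=\tfrac13\Vol(M)=\tfrac13\|\omega\|\cdot\|M\|>1.38\,v_4\|M\|\,,
$$
so that \eqref{eq:MW} fails.\qed

\begin{thebibliography}{99}

\bibitem{BBI}
M.~Bucher, M.~Burger and A.~Iozzi, \emph{A dual interpretation of the Gromov--Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices}, Trends in Harmonic Analysis, Springer INdAM Ser. 3, 2013, 47--76.

\bibitem{BucherMonod}
M.~Bucher and N.~Monod, \emph{The norm of the Euler class}, Math. Ann. \textbf{353} (2012), 523--544.

\bibitem{Bucher_prop}
M.~Bucher-Karlsson, \emph{The proportionality constant for the simplicial volume of locally symmetric spaces}, Colloq. Math. \textbf{111} (2008), 183--198.

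\bibitem{Bucher_prod}
M.~Bucher-Karlsson, \emph{The simplicial volume of closed manifolds covered by $\mathbb H^2\times\mathbb H^2$}, J. Topol. \textbf{1} (2008), 584--602.

\bibitem{BIW}
M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Tight homomorphisms and Hermitian symmetric spaces}, Geom. Funct. Anal. \textbf{19} (2009), 678--721.

\bibitem{CM}
A.~Connes and H.~Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem{DT}
A.~Domic and D.~Toledo, \emph{The Gromov norm of the Kaehler class of symmetric domains}, Math. Ann. \textbf{276} (1987), 425--432.

\bibitem{Goldman}
W.~M.~Goldman, \emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem{Guichardet}
A.~Guichardet, \emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.

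\bibitem{HM}
U.~Haagerup and H.~J.~Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. \textbf{147} (1981), 1--11.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Monod}
N.~Monod, \emph{Continuous Bounded Cohomology of Locally Compact Groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem{Pieters}
H.~Pieters, \emph{New bounds for the simplicial volume of complex hyperbolic surfaces}, arXiv:1812.11541.

\bibitem{Pieters_quat}
H.~Pieters, \emph{The Gromov norm of the quaternionic K\"ahler class}, arXiv:1812.11761.

\bibitem{Thurston}
W.~P.~Thurston, \emph{The Geometry and Topology of Three-Manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Toledo}
D.~Toledo, \emph{Representations of surface groups in complex hyperbolic space}, J. Differential Geom. \textbf{29} (1989), 125--133.

\end{thebibliography}

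\end{document}
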